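\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\title{The kernels that preserve the regularity\\ of vortex patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study patches for the transport equation in $\R^n$ whose velocity is the convolution of the density with a kernel $k$, homogeneous of degree $-(n-1)$. If $k$ is of class $C^\gamma$ and of bounded variation off the origin, then all boundaries of class $C^{1+\gamma}$ keep their regularity for all times if and only if $\dv k$ is an even distribution. Persistence was known for odd kernels of class $C^2$. The H\"older exponent of the kernel cannot be lowered, bounded variation is not needed for short times, and the solution is unique among all bounded integrable weak solutions.
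\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $k:\R^n\setminus\{0\}\to\R^n$ be homogeneous of degree $-(n-1)$. Consider the equation
\begin{equation}\label{keq}
\begin{aligned}
\partial_t\omega+v\cdot\nabla\omega&=0,\\
v(\cdot,t)&=k\star\omega(\cdot,t),\\
\omega(\cdot,0)&=\chi_{D_0}.
\end{aligned}
\end{equation}
For $n=2$ and $k=\frac1{2\pi}\nabla^\perp\log|x|$ this is the Euler equation for the vorticity, with a vortex patch as datum. By Yudovich's theorem \cite{Y} it has a unique bounded solution, which is the characteristic function of a domain $D_t$. Chemin \cite{Ch} showed that $\partial D_t$ is of class $C^{1+\gamma}$, $0<\gamma<1$, for all times if $\partial D_0$ is. Other proofs were found by Bertozzi and Constantin \cite{BC} and by Serfati \cite{Se}, and the aggregation kernel in $\R^n$ was treated in \cite{BGLV}.

The most general result of this type that we know is due to Cantero, Mateu, Orobitg and Verdera \cite{CMOV} and, with a different proof in the plane, to Verdera \cite{V}. It states that regularity persists if $k$ is odd and of class $C^2$ off the origin, and that the solution is unique among patches of class $C^{1+\gamma}$. Later work has dealt with other classes of boundaries \cite{KL,L,CM} and with planar incompressible fields given by radial stream kernels \cite{M}.

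In \cite{CMOV,V} the two hypotheses on $k$ make $\nabla v$ a smooth even singular integral of $\chi_{D_t}$. Then $v$ is Lipschitz and a commutator estimate is available. We show that neither hypothesis is necessary and we find what should replace them.

By a \emph{patch} of class $C^{1+\gamma}$ we mean a non-empty bounded open set $D$ which, near each boundary point, is the subgraph of a $C^{1+\gamma}$ function in suitable coordinates. If $\nu$ is the exterior unit normal, set
$$
q(D)=\sup\Big\{\frac{|\nu(x)-\nu(y)|}{|x-y|^\gamma}:x,y\in\partial D,\ x\ne y\Big\}.
$$
A \emph{$C^{1+\gamma}$ solution} is a weak solution $\chi_{D_t}$ such that, on compact time intervals, the $D_t$ are patches lying in a fixed ball and $q(D_t)$ is bounded.

\begin{theorem}\label{A}
Let $0<\gamma<1$ and let $k$ be homogeneous of degree $-(n-1)$ and of class $C^\gamma$ off the origin.
\begin{enumerate}
\item[(i)] Assume that $\dv k$ is an even distribution. Then for each patch $D_0$ of class $C^{1+\gamma}$ equation \eqref{keq} has a $C^{1+\gamma}$ solution on some interval $(-T,T)$, and $D_t$ is the image of $D_0$ under a homeomorphism of $\R^n$. If in addition $k$ is locally of bounded variation off the origin, then $T=\infty$ and, with the normalization $\diam D_0=1$,
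$$
q(D_t)\le q(D_0)^{C\exp(C|t|)},\quad t\in\R,\qquad C=C(n,\gamma,k).
$$
\item[(ii)] If $\dv k$ is not even, there is a convex patch $D_0$ of class $C^{1+\gamma}$ for which \eqref{keq} has no $C^{1+\gamma}$ solution on any interval $[0,T]$, $T>0$.
\item[(iii)] A $C^{1+\gamma}$ solution on $[0,T]$ is the only weak solution of \eqref{keq} in $L^\infty([0,T],L^1\cap L^\infty)$.
\end{enumerate}
\end{theorem}

The exponent $\gamma$ in the hypothesis on the kernel is the best possible.

\begin{theorem}\label{B}
Let $0<\beta<\gamma<1$. There are an odd kernel $k$, homogeneous of degree $-(n-1)$ and locally in $C^\beta\cap W^{1,1}$ off the origin, and a $C^\infty$ patch $D_0$, diffeomorphic to a ball, for which \eqref{keq} has no $C^{1+\gamma}$ solution on any interval $[0,T]$, $T>0$.
\end{theorem}

In particular, for kernels which are locally Lipschitz off the origin, and for each $\gamma$, Chemin's theorem holds if and only if $\dv k$ is even. This condition says that the even part of $k$ has no divergence. It is satisfied by all odd kernels and by all divergence free kernels, and it fails for $k(x)=e_1|x|^{1-n}$. In the plane it means that $k(x)+k(-x)$ is parallel to $x$. Radial kernels also play a special role in the classification of \cite{CM} for $C^2$ boundaries.

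A smooth example not covered by \cite{CMOV,V} is $k(x)=x_nx/|x|^{n+1}$. Up to a constant, this is the kernel of the fractional Stokes-transport system, in which $(-\Delta)^{\alpha/2}v+\nabla p=\omega e_n$ and $\dv v=0$, at the critical exponent $\alpha=1$. Here the velocity of a smooth patch is only log-Lipschitz. For $\alpha=1$, Cobb \cite{Co} proved global well-posedness in a Besov space of continuous densities. Planar patches in the subcritical range are studied in \cite{LXY}.

Part (iii) was known in special cases: for smooth odd kernels without divergence see the introduction of \cite{CMOV}, and for the Cauchy kernel see \cite{CCF}, where general bounded compactly supported data are allowed.

One question is left open: we do not know whether bounded variation can be dropped from the global statement in (i). We do prove that it is equivalent to the logarithmic inequality on which the argument rests (Lemma~\ref{log}).

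We use the notion of weak solution of \cite{V}. A function $\omega$ in the space $L^\infty([0,T],L^1\cap L^\infty)$ is a weak solution if, for all $t\in[0,T]$ and all compactly supported $\varphi\in C^1(\R^n\times[0,T])$,
\begin{equation}\label{weak}
\int\varphi(x,t)\omega(x,t)\,dx-\int_{D_0}\varphi(x,0)\,dx=\int_0^t\!\!\int\omega\,\big(\partial_s\varphi+\dv(\varphi v)\big)\,dx\,ds.
\end{equation}
This makes sense, because $v$ is bounded and continuous in $x$ and $\nabla v\in L^2$ (Lemma~\ref{fourier}). Negative times are handled by replacing $k$ with $-k$.

Here is the plan of the proof. As in \cite{BC}, we split the kernel at the scale $\delta$ below which the boundary is a flat graph, and we combine an a priori estimate with a logarithmic inequality. As in \cite{CMOV}, we measure the regularity of the normal on the boundary only. However, we use no defining functions and no extension theorem, and we need $v$ to be Lipschitz only along the boundary. In section~\ref{apriori} we compute the increments of the time derivative of the normal. They contain a single logarithmic term, whose coefficient vanishes identically exactly when $\dv k$ is even. This is the source of both (i) and (ii).

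Boundary integrals bring in the ratios $\sigma(\partial D_t\cap B(x,r))/r^{n-1}$, where $\sigma$ is surface measure. It is observed in \cite{CMOV} that the available bound for their supremum is too large to close the argument. We show in section~\ref{logsec} that the ratio at scale $r\ge\delta$ is at most $C(r/\delta)^{\gamma/2}$. This suffices, because it enters with the weight $(\delta/r)^\gamma$. Theorem~\ref{A} is proved in section~\ref{end} and Theorem~\ref{B} in section~\ref{sharp}. Three auxiliary facts are proved in the appendix.

\section{The a priori estimate}\label{apriori}

Write $d=n-1$ and $\Gamma=\partial D$, and let $P_x$ be the orthogonal projection onto $\nu(x)^\perp$. Fix a smooth non-increasing function $\eta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Unless we say otherwise, constants depend only on $n$, $\gamma$, a bound for $\|k\|_{C^\gamma(S^{n-1})}$ and, when bounded variation is assumed, a bound for the variation of $k$ on $\{1<|z|<2\}$. Set
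\begin{equation}\label{c}
c(\xi)=\int_{S^{n-1}\cap\,\xi^\perp}k(\theta)\cdot\xi\,d\theta,\qquad|\xi|=1,
\end{equation}
where $d\theta$ is $(n-2)$-dimensional measure. The function $c$ is continuous and odd. By Lemma~\ref{fourier}, $\dv k$ is even if and only if $c\equiv0$.

We say that $\delta>0$ is \emph{admissible} for $D$ if $q(D)\le10^{-3}\delta^{-\gamma}$. Since there are two boundary points with opposite normals, $q(D)\ge2(\diam D)^{-\gamma}$, and so $\diam D\ge2000\,\delta$.

\begin{lemma}\label{graph}
Let $\delta$ be admissible for $D$ and let $x\in\Gamma$. Take orthonormal coordinates $(a,s)\in\R^d\times\R$ with origin at $x$ and $\nu(x)=e_n$. In the cylinder $\{|a|<10\delta,\ |s|<10\delta\}$ one has $D=\{s<f(a)\}$, where $f(0)=0$, $\nabla f(0)=0$, $|\nabla f|\le1/10$ and $|\nabla f(a)-\nabla f(b)|\le(|a-b|/\delta)^\gamma$. Moreover,
\begin{equation}\label{area}
\sigma(\Gamma\cap B(y,r))\le Cr^d(1+r/\delta),\qquad y\in\R^n,\ r>0.
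\end{equation}
\end{lemma}

\begin{proof}
In the cylinder $|\nu-e_n|\le1/50$. Thus a vertical segment leaves $D$ whenever it meets $\Gamma$, and so meets $\Gamma$ at most once. Hence $\Gamma$ is there the graph of a function $f$ on an open set, with $\nabla f=-(\nu_1,\dots,\nu_d)/\nu_n$. This gives the bounds on $\nabla f$. Continuing along rays from $0$, on which $|f(a)|\le|a|/10$, we see that $f$ is defined for all $|a|<10\delta$. Now \eqref{area} is clear for $r\le\delta$. For $r>\delta$ cover $B(y,r)$ with $C(r/\delta)^n$ balls of radius $\delta$.
\end{proof}

By Lemma~\ref{graph} and the Arzel\`a--Ascoli theorem, the patches in a given ball with a given admissible $\delta$ form a compact family for the $C^1$ convergence of boundaries. On such a family this convergence is therefore equivalent to the $L^1$ convergence of characteristic functions.

We shall have to truncate the kernel, so let
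$$
K(z)=\mu(|z|)k(z),\qquad\text{where}\quad\mu\equiv1\quad\text{or}\quad\mu(r)=1-\eta(r/\varepsilon).
$$
Given an admissible $\delta$, set $K_0(z)=\eta(|z|/\delta)K(z)$ and $K_1=K-K_0$. Each of $K$, $K_0$, $K_1$ satisfies, uniformly in $\varepsilon$ and $\delta$,
\begin{equation}\label{K}
|K(z)|\le\frac C{|z|^d},\qquad|K(z)-K(z')|\le\frac{C|z-z'|^\gamma}{\min(|z|,|z'|)^{d+\gamma}}.
\end{equation}
Let $v=K\star\chi_D$. Since $\nabla\chi_D=-\nu\,\sigma$,
\begin{equation}\label{grad}
\nabla v(x)=-\int_\Gamma K(x-y)\otimes\nu(y)\,d\sigma(y).
\end{equation}
This holds off $\Gamma$, and everywhere if the kernel vanishes near the origin. For $x\in\Gamma$ define
\begin{align*}
A(x)&=-\int_\Gamma K(x-y)\otimes P_x\nu(y)\,d\sigma(y),\\
W(x)&=-A(x)^t\nu(x)=\int_\Gamma\big(K(x-y)\cdot\nu(x)\big)P_x\nu(y)\,d\sigma(y).
\end{align*}
The integrals converge absolutely, because $|P_x\nu(y)|\le q(D)|x-y|^\gamma$. If $K$ is truncated, then $A(x)=\nabla v(x)P_x$, and both $v$ and $A$ converge uniformly as $\varepsilon\to0$. Hence, in all cases, the restriction of $v$ to $\Gamma$ is of class $C^1$ with differential $A$. Along the boundary trajectories of a $C^{1+\gamma}$ solution one has (Lemma~\ref{flow})
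\begin{equation}\label{ode}
\frac{dx}{dt}=v(x),\qquad\frac d{dt}\nu(x)=W(x).
\end{equation}
The subscripts $0$ and $1$ on $v$, $A$, $W$ indicate that $K$ is replaced by $K_0$ or $K_1$. Finally, set
$$
\Lambda(h)=\int_{\min(h,\delta)}^\delta\mu(r)\,\frac{dr}r.
$$

\begin{lemma}\label{near}
One has $|A_0|\le C$ on $\Gamma$. If $x,x'\in\Gamma$ and $h=|x-x'|>0$, then
$$
\big|W_0(x)-W_0(x')+c(\nu(x'))\,\Lambda(h)\,(\nu(x)-\nu(x'))\big|\le C(h/\delta)^\gamma.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{graph} and \eqref{K}, $|A_0|\le C\delta^{-\gamma}\int_{|w|<2\delta}|w|^{\gamma-d}\,dw\le C$, where $w\in\R^d$. This also gives the second assertion for $h\ge\delta$. Let $h<\delta$. A dilation only changes $\varepsilon$, so we may assume that $\delta=1$.

Use the coordinates of Lemma~\ref{graph} centered at $x'$. Then $x=(a,f(a))$ with $|a|\le h$. Set $N=(-\nabla f,1)$, so that $\nu\,d\sigma=N(b)\,db$ on the graph. For $b\in\{0,a\}$ let
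\begin{align*}
G(b,w)&=K_0\big(w,f(b)-f(b-w)\big)\cdot\nu(b,f(b)),\\
F(b)&=\int_{\R^d}G(b,w)\big(N(b-w)-N(b)\big)\,dw,
\end{align*}
where $G(b,w)=0$ for $|w|\ge2$. Then $|F(b)|\le C$, $W_0(x)=P_xF(a)$ and $W_0(x')=P_{x'}F(0)$. Since $F$ is horizontal and $|P_x-P_{x'}|\le Ch^\gamma$,
$$
W_0(x)-W_0(x')=F(a)-F(0)+O(h^\gamma).
$$
For $|w|\le4$ set
$$
\Psi(w)=f(a-w)-f(-w)-f(a),\qquad g(w)=N(a-w)-N(-w)=(\nabla\Psi(w),0).
$$
Writing $\Psi(w)=\int_0^1(\nabla f(sa-w)-\nabla f(sa))\cdot a\,ds$, we get
\begin{equation}\label{psi}
|\Psi(w)|\le h|w|^\gamma,\qquad|g(w)|\le h^\gamma,\qquad|g(w)-g(0)|\le2|w|^\gamma.
\end{equation}
Now $F(a)-F(0)=I+II$, where
\begin{align*}
I&=\int\big(G(a,w)-G(0,w)\big)\big(N(a-w)-N(a)\big)\,dw,\\
II&=\int G(0,w)\big(g(w)-g(0)\big)\,dw.
\end{align*}
The arguments of $K_0$ in $G(a,w)$ and $G(0,w)$ differ by $(0,\Psi(w))$ and have length at least $|w|$. By \eqref{K} and \eqref{psi},
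$$
|I|\le C\int_{|w|<2}\Big(\frac{(h|w|^\gamma)^\gamma}{|w|^{d+\gamma}}+\frac{h^\gamma}{|w|^d}\Big)|w|^\gamma\,dw\le Ch^\gamma.
$$

To treat $II$, let $r_j=2^jh$ and
$$
G_j(w)=G(0,w)\big(\eta(|w|/r_j)-\eta(|w|/r_{j-1})\big),\qquad j\ge1.
$$
Only the indices with $r_j<4$ matter. By the last inequality in \eqref{psi}, the part $\eta(|w|/h)G(0,w)$ contributes $O(h^\gamma)$ to $II$. Thus
\begin{equation}\label{II}
II=\sum_j\int G_j\,g\,dw-g(0)\int\big(1-\eta(|w|/h)\big)G(0,w)\,dw+O(h^\gamma).
\end{equation}
The function $G_j$ is supported in $\{|w|\le\min(2,2r_j)\}$, and its H\"older seminorm of order $\gamma$ is at most $Cr_j^{-d-\gamma}$. Let $\widetilde G_j$ be its mollification at the scale $\rho=(hr_j)^{1/2}$. It is supported in $\{|w|\le\min(4,3r_j)\}$, and
$$
\|G_j-\widetilde G_j\|_1+\rho\,\|\nabla\widetilde G_j\|_1\le C(\rho/r_j)^\gamma.
$$
Integrating by parts in $\int\widetilde G_j\nabla\Psi$ and using \eqref{psi}, we obtain
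$$
\Big|\int G_j\,g\,dw\Big|\le C\Big(\frac\rho{r_j}\Big)^\gamma\Big(h^\gamma+\frac{h\,r_j^\gamma}\rho\Big)=Ch^\gamma\big(2^{-j\gamma/2}+2^{-j(1-\gamma)/2}\big).
$$
So the sum in \eqref{II} is $O(h^\gamma)$.

Since $|f(-w)|\le|w|^{1+\gamma}$, the function $G(0,w)$ differs from $K_0(w,0)\cdot e_n$ by at most $C|w|^{\gamma^2-d}$, which is integrable on $\{|w|<2\}$. In polar coordinates, the remaining integral in \eqref{II} is therefore
$$
c(\nu(x'))\int_0^\infty\big(1-\eta(r/h)\big)\eta(r)\mu(r)\,\frac{dr}r+O(1)=c(\nu(x'))\Lambda(h)+O(1).
$$
Finally, $g(0)=N(a)-e_n=\nu(x)-\nu(x')+O(h^{2\gamma})$ and $h^\gamma\Lambda(h)\le C$. The lemma follows.
\end{proof}

The contribution of $K_1$ is controlled by the two quantities
$$
S=1+\sup_{\operatorname{conv}\Gamma}|\nabla v_1|,\qquad M=\delta^\gamma\sup_{x\in\Gamma}\int_\Gamma\frac{d\sigma(y)}{(\delta+|x-y|)^{d+\gamma}},
$$
where $\operatorname{conv}\Gamma$ is the convex hull of $\Gamma$. Summing \eqref{area} over dyadic annuli gives the crude bound
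\begin{equation}\label{crude}
S+M\le C\diam(D)/\delta.
\end{equation}

\begin{lemma}\label{total}
If $x,x'\in\Gamma$ and $h=|x-x'|>0$, then $|v(x)-v(x')|\le CSh$ and
$$
\big|W(x)-W(x')+c(\nu(x'))\,\Lambda(h)\,(\nu(x)-\nu(x'))\big|\le C(S+M)(h/\delta)^\gamma.
$$
\end{lemma}

\begin{proof}
We have $|v_0(x)-v_0(x')|\le Ch$. For $h\ge\delta$ this follows from $|v_0|\le C\delta$, and for $h<\delta$ by integrating $A_0$ along a path in the graph. Also $|v_1(x)-v_1(x')|\le Sh$.

Since $K_1$ vanishes on $B(0,\delta)$, \eqref{K} improves to
$$
|K_1(z)-K_1(z')|\le C|z-z'|^\gamma\big(\delta+\min(|z|,|z'|)\big)^{-d-\gamma}.
$$
By \eqref{grad}, $|\nabla v_1(x)-\nabla v_1(x')|\le CM(h/\delta)^\gamma$. As $W_1(x)=-P_x\nabla v_1(x)^t\nu(x)$, we get $|W_1(x)-W_1(x')|\le C(S+M)(h/\delta)^\gamma$. Now add Lemma~\ref{near}.
\end{proof}

Assume that $c\equiv0$, and let $x$ and $x'$ be two boundary trajectories. At almost every time, and for any $\delta$ admissible at that time, \eqref{ode} and Lemma~\ref{total} yield the a priori inequality
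\begin{equation}\label{apri}
\frac d{dt}\,\frac{|\nu(x)-\nu(x')|}{|x-x'|^\gamma}\le C(S+M)\,\delta^{-\gamma}.
\end{equation}

\section{The logarithmic inequality}\label{logsec}

For global existence we need much better bounds than \eqref{crude}. We first deal with $S$. The converse in the next lemma is not used later.

\begin{lemma}\label{log}
If $k$ is locally of bounded variation off the origin, then
$$
S\le C\log(\diam(D)/\delta).
$$
Conversely, suppose that for all patches $D$ and all admissible $\delta$ the Lipschitz constant of $k\star\chi_D$ on $\partial D$ is at most $C_0\log(\diam(D)/\delta)$. Then $k$ is locally of bounded variation off the origin.
\end{lemma}

\begin{proof}
By homogeneity, the variation of $K_1$ on each annulus $\{r\le|z|\le2r\}$ is at most $C$. On $\operatorname{conv}\Gamma$, the function $|\nabla v_1|=|\nabla K_1\star\chi_D|$ is bounded by the variation of $K_1$ on $\{\delta\le|z|\le2\diam D\}$. This proves the first assertion.

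For the converse, let $\tau$ be a unit vector and let $E$ be a smooth patch with closure in $\{1<|z|<2\}$. Let $D$ be the union of the sets $-4^{-j}E$, $0\le j\le J$, and of a ball of diameter $4^{-J}/2$ whose boundary passes through $0$ and is tangent to $\tau$ there. Then $\diam D\le4$, and $c_E4^{-J}$ is admissible for some $c_E>0$ independent of $J$. By homogeneity,
$$
A(0)\tau=(J+1)\int_{\partial E}k\,(\nu\cdot\tau)\,d\sigma+O(1).
$$
Dividing by $J$ and letting $J\to\infty$, we get $|\int_{\partial E}k\,(\nu\cdot\tau)\,d\sigma|\le C_0\log4$. Apply this to the sets $\{\pm\varphi>s\}$, $s>0$, where $\varphi$ is a test function in the annulus. Sard's theorem and the coarea formula give $|\int k\,\partial_\tau\varphi|\le2C_0\log4\,\|\varphi\|_\infty$.
\end{proof}

The bound for $M$ comes from the history of the patch. Surface can accumulate at a scale $r$ only after $\delta$ has dropped below $r$.

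\begin{lemma}\label{density}
Let $D_t$, $0\le t\le T$, be patches with boundaries $\Gamma_t$. Let $\delta(t)$ be continuous, decreasing and admissible for $D_t$, and let $0<\kappa\le\gamma/(8d)$. Assume that for $s\le t$ there is a bijection from $\Gamma_s$ onto $\Gamma_t$ which, together with its inverse, has Lipschitz constant at most $(\delta(s)/\delta(t))^\kappa$. If
\begin{equation}\label{dens}
\sigma(\Gamma_t\cap B(x,r))\le Cr^d\,(r/\delta(t))^{\gamma/2},\qquad x\in\Gamma_t,\ r\ge\delta(t),
\end{equation}
holds for $t=0$, then it holds for all $t\in[0,T]$, with a constant independent of $T$ and $\kappa$. Consequently $M\le C$ for $D_t$ and $\delta(t)$.
\end{lemma}

\begin{proof}
Fix $t$, $x\in\Gamma_t$ and $r\ge\delta(t)$. For $s\le t$ set $\lambda=\delta(s)/\delta(t)$ and $\rho=\lambda^\kappa r$, and let $x_s\in\Gamma_s$ correspond to $x$. Then
$$
\sigma(\Gamma_t\cap B(x,r))\le\lambda^{\kappa d}\,\sigma(\Gamma_s\cap B(x_s,\rho)).
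$$
The quotient $\rho/\delta(s)=\lambda^{\kappa-1}r/\delta(t)$ is continuous in $s$ and is at least $1$ for $s=t$. Choose $s$ so that it equals $1$, if this is possible, and take $s=0$ otherwise. By \eqref{area} in the first case and by hypothesis in the second,
$$
\sigma(\Gamma_s\cap B(x_s,\rho))\le C\rho^d(\rho/\delta(s))^{\gamma/2}.
$$
Hence
$$
\sigma(\Gamma_t\cap B(x,r))\le C\lambda^{2\kappa d-(1-\kappa)\gamma/2}\,r^d\,(r/\delta(t))^{\gamma/2}.
$$
Here $\lambda\ge1$ and its exponent is not positive, so \eqref{dens} follows. Summing over dyadic annuli, $M\le C\sum_{j\ge0}2^{-j\gamma/2}$.
\end{proof}

\section{End of the proof}\label{end}

For patches $D_t$ with boundaries $\Gamma_t$, the divergence theorem turns \eqref{weak} into
\begin{equation}\label{weak2}
\int_{D_t}\varphi(x,t)\,dx-\int_{D_0}\varphi(x,0)\,dx=\int_0^t\Big(\int_{D_s}\partial_s\varphi\,dx+\int_{\Gamma_s}\varphi\,v\cdot\nu\,d\sigma\Big)ds.
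\end{equation}
Also, by \eqref{grad} and \eqref{area},
\begin{equation}\label{Phi}
|\nabla v(x)|\le C\Phi(x),\qquad\Phi(x):=\int_\Gamma\frac{d\sigma(y)}{|x-y|^d}\le C'\Big(1+\log^+\frac1{\dist(x,\Gamma)}\Big),
\end{equation}
where $C'$ depends also on $\delta$ and $\diam D$.

\subsection*{Existence}

Assume that $c\equiv0$. The equation is invariant under dilations in space, so let $\diam D_0=1$. Take a smooth approximate identity $\phi_\varepsilon$ on $SO(n)$ and set
$$
k^\varepsilon(z)=\int_{SO(n)}O\,k(O^{-1}z)\,\phi_\varepsilon(O)\,dO,\qquad K^\varepsilon(z)=\big(1-\eta(|z|/\varepsilon)\big)k^\varepsilon(z).
$$
The kernel $k^\varepsilon$ is homogeneous and smooth off the origin. Its H\"older norm and its variation are controlled by those of $k$, and its function \eqref{c} is an average of rotations of $c$, so it vanishes. Moreover $K^\varepsilon\to k$ in $L^1_{\rm loc}$.

Let $D_t$ be the global solution for the kernel $K^\varepsilon$ given by Lemma~\ref{reg}. Then $\diam D_t\le e^{Ct}$ and $q(D_t)$ is continuous in $t$. We bound $q(D_t)$ independently of $\varepsilon$.

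Suppose first that $k$ has bounded variation. Define
$$
\delta_*=(10^3q(D_0))^{-1/\gamma},\qquad\delta_0=\delta_*^{1+2/\gamma},\qquad\ell(t)=e^{bt}\log\frac1{\delta_0},\qquad\delta(t)=e^{-\ell(t)},
$$
where $b\ge1$ will be chosen below. The constants that follow do not depend on $b$. Note that $\delta_*$ is admissible for $D_0$, so $\delta_*\le1/2000$. By \eqref{area}, the quotient $\sigma(\Gamma_0\cap B(x,r))/r^d$ is at most $C$ for $r\le\delta_*$, and at most $C/\delta_*=C(\delta_*/\delta_0)^{\gamma/2}$ for all $r$. Thus \eqref{dens} holds for $t=0$. Also
\begin{equation}\label{half}
q(D_t)\le\tfrac12\,10^{-3}\,\delta(t)^{-\gamma}
\end{equation}
holds for $t=0$, since $q(D_0)=10^{-3}\delta_*^2\delta_0^{-\gamma}$.

Assume that $\delta(t)$ is admissible for $D_t$ for $0\le t\le T$. By Lemma~\ref{log},
$$
S\le C(t+\ell(t))\le C\ell(t).
$$
By Lemma~\ref{total}, the Lipschitz constant of $v$ on $\Gamma_t$ is then at most $C_1\ell(t)$. Hence the flow from $\Gamma_s$ to $\Gamma_t$ and its inverse have Lipschitz constant at most
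$$
\exp\Big(C_1\int_s^t\ell\Big)=\Big(\frac{\delta(s)}{\delta(t)}\Big)^{C_1/b}.
$$
If $b\ge8dC_1/\gamma$, Lemma~\ref{density} gives $M\le C$ on $[0,T]$. So the right hand side of \eqref{apri} is at most
$$
C_2\,\ell(t)\,\delta(t)^{-\gamma}=\frac{C_2}{\gamma b}\,\frac d{dt}\,\delta(t)^{-\gamma}.
$$
Choose $b$ so that also $C_2/(\gamma b)\le\frac12\,10^{-3}$. Integrating \eqref{apri} we get \eqref{half} on $[0,T]$. By continuity, $\delta(t)$ is admissible for all $t\ge0$, and
\begin{equation}\label{bound}
q(D_t)\le\delta(t)^{-\gamma}=\big(10^3q(D_0)\big)^{(1+2/\gamma)e^{bt}}.
\end{equation}
Since $q(D_0)\ge2$, this is the estimate in (i).

If $k$ is only of class $C^\gamma$, fix $\delta$ by $10^{-3}\delta^{-\gamma}=2q(D_0)$. As long as $t\le1$ and $\delta$ is admissible, \eqref{crude} and \eqref{apri} give $q(D_t)\le q(D_0)+Ct\,\delta^{-1-\gamma}$. So $\delta$ remains admissible up to a time $T>0$ independent of $\varepsilon$.

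We now let $\varepsilon\to0$ on an interval $[0,T]$ on which one of these bounds holds. The approximate patches lie in a fixed ball and have a common admissible $\delta$. Their velocities and perimeters are bounded, so by \eqref{weak2} their characteristic functions are uniformly Lipschitz in $t$ with values in $L^1$. By the compactness noted after Lemma~\ref{graph}, a subsequence converges in $C([0,T],L^1)$ to some $\chi_{D_t}$, and the patches $D_t$ obey the same bounds. The velocities converge locally uniformly to $k\star\chi_{D_t}$, and the measures $\nu\,\sigma$ converge weakly for each $t$. Thus \eqref{weak2} passes to the limit. In the case of bounded variation, a diagonal argument gives a solution for all times. The homeomorphism in (i) is the flow of Lemma~\ref{flow}. This proves (i).

\subsection*{Loss of regularity}

If $\dv k$ is not even, then $c\not\equiv0$. Since $c$ is odd, there is a $\xi$ with $c(\xi)=-2c_0<0$. Take
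$$
D_0=\big\{x:|x-(x\cdot\xi)\xi|^{1+\gamma}+(x\cdot\xi+1)^2<1\big\}.
$$
This is a convex patch of class $C^{1+\gamma}$ with $0\in\Gamma_0$ and $\nu(0)=\xi$. For $x\in\Gamma_0$ near $0$ one has $|\nu(x)-\nu(0)|\ge|x|^\gamma/4$.

Suppose that there is a $C^{1+\gamma}$ solution on $[0,T]$, and fix $\delta$ admissible at all times. Constants may now depend on this solution. Let $x'(t)$ be the trajectory issuing from $0$. Decreasing $T$, we may assume that $c(\nu(x'(t)))\le-c_0$ on $[0,T]$. Let $x(t)$ be a trajectory issuing from a point of $\Gamma_0$ at a small distance $h$ from $0$. By Lemma~\ref{total} and \eqref{crude}, $|x(t)-x'(t)|$ is comparable to $h$.

Set $U(t)=\nu(x(t))-\nu(x'(t))$. By \eqref{ode} and Lemma~\ref{total} with $\mu\equiv1$,
$$
\frac{dU}{dt}=-c(\nu(x'))\log\frac\delta{|x-x'|}\;U+O(h^\gamma).
$$
For small $h$, and as long as $|U|\ge h^\gamma/8$, this gives
$$
\frac d{dt}|U|\ge\frac{c_0}2\log\frac1h\;|U|-Ch^\gamma\ge\frac{c_0}4\log\frac1h\;|U|.
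$$
Since $|U(0)|\ge h^\gamma/4$, we obtain $|U(T)|\ge\frac14h^{\gamma-c_0T/4}$. As $h\to0$ this contradicts $|U(T)|\le Ch^\gamma$, and (ii) is proved.

\subsection*{Uniqueness}

Let $\chi=\chi_{D_t}$ be a $C^{1+\gamma}$ solution with velocity $v$, and let $\omega$ be a weak solution with the same datum and velocity $u$. Constants may depend on both. Set $\zeta=\omega-\chi$ and $m(t)=\|\zeta(\cdot,t)\|_1$, and let $\phi_\varepsilon$ now be a mollifier in $\R^n$.

The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} states that, if $u\in L^1([0,T],W^{1,1}_{\rm loc})$ and $\omega$ is bounded, then
$$
u\cdot\nabla(\omega\star\phi_\varepsilon)-(u\cdot\nabla\omega)\star\phi_\varepsilon\to0\quad\text{in }L^1_{\rm loc}.
$$
No bound on $\dv u$ is required. By Lemma~\ref{fourier} it applies here. Hence $H(\omega)$ satisfies the weak form of the transport equation with velocity $u$ and datum $H(\chi_{D_0})$ for each $H\in C^1(\R)$ and, by uniform approximation, for each continuous $H$. We use
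$$
F_0=|\omega|,\qquad F_1=|\omega-1|-|\omega|,
$$
for which $|\zeta|=F_0+\chi F_1$ and $|F_1|\le1$.

Testing the equation for $F_0$ with cut-off functions tending to $1$, we get
$$
\Big[\int F_0\,dx\Big]_0^t=\int_0^t\!\!\int F_0\dv u\,dx\,ds.
$$
Test the equation for $F_1$ with $\chi\star\phi_\varepsilon$. By \eqref{weak2},
$$
(\partial_t+u\cdot\nabla)(\chi\star\phi_\varepsilon)(x)=\int_{\Gamma_t}\phi_\varepsilon(x-y)\big(v(y)-u(x)\big)\cdot\nu(y)\,d\sigma(y).
$$
Since $u$ is bounded and continuous in $x$, letting $\varepsilon\to0$ gives
$$
\Big[\int\chi F_1\,dx\Big]_0^t\le\int_0^t\Big(\int\chi F_1\dv u\,dx+\int_{\Gamma_s}|u-v|\,d\sigma\Big)ds.
$$
Adding the two relations and writing $u=v+k\star\zeta$, we obtain
$$
m(t)\le\int_0^t\Big(\int|\zeta|\,|\dv(k\star\zeta)|\,dx+\int|\zeta|\,|\dv v|\,dx+\int_{\Gamma_s}|k\star\zeta|\,d\sigma\Big)ds.
$$
By Lemma~\ref{fourier}, the first term in the parenthesis is at most $C\|\zeta\|_2^2\le Cm$. By \eqref{Phi} and Fubini's theorem, the other two are at most $C\int|\zeta|\Phi$. Now $\zeta$ is bounded and $|\{\dist(\cdot,\Gamma_s)<r\}|\le Cr$ for $r\le1$. Splitting the integral at distance $\min(m,1)$ from $\Gamma_s$, we find
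$$
m(t)\le C\int_0^tm(s)\Big(1+\log^+\frac1{m(s)}\Big)\,ds.
$$
Osgood's lemma gives $m\equiv0$. The proof of Theorem~\ref{A} is complete.

\section{The H\"older exponent of the kernel}\label{sharp}

We prove Theorem~\ref{B}. In this section we write $x=(x_1,\bar x)\in\R\times\R^d$, and $e$ is the last vector of the canonical basis of $\R^d$. Set
$$
\psi(w)=\max(w_d,0)^\beta\,\eta(200|w|),\qquad k(z)=\frac{\operatorname{sign}z_1}{|z_1|^d}\,\psi\Big(\frac{\bar z}{z_1}\Big)\,e_1,
$$
with $k=0$ where $z_1=0$. This kernel is odd, homogeneous of degree $-d$, and locally in $C^\beta\cap W^{1,1}$ off the origin. The velocity of a patch $D$ is $u\,e_1$, and the substitution $z=-\rho(1,w)$ gives
\begin{equation}\label{ray}
u(x)=-\int_{\R^d}\psi(w)\int_\R\operatorname{sign}(\rho)\,\chi_D\big(x+\rho(1,w)\big)\,d\rho\,dw.
\end{equation}
Only vectors $w$ with $|w|\le1/100$ and $w_d>0$ contribute.

Let $D_0\subset\{0<x_1<5\}$ be a smooth domain, diffeomorphic to a ball and shaped like the letter U, whose intersection with the cylinder $Z=\{|\bar x|<1\}$ consists of two pieces. The first is $E=Z\cap\{0<x_1<1\}$. The second is a set $F$ with a flat top:
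$$
Z\cap\{3<x_1<4,\ x_n<0\}\subset F\subset\{2<x_1<5,\ x_n<0\}.
$$

Suppose that there is a $C^{1+\gamma}$ solution on $[0,T]$. It is also a $C^{1+\beta}$ solution, so Lemma~\ref{flow} applies with the exponent $\beta$. The flow preserves $\bar x$. Decreasing $T$, we may assume that it moves points by less than $1/4$, and that the image $E_t$ of $E$ is given for $|\bar x|<1/2$ by
$$
g_-(\bar x,t)<x_1<g_+(\bar x,t).
$$
Here $|\nabla g_\pm|\le1$ and the functions $g_\pm(\cdot,t)$ are bounded in $C^{1+\gamma}$. The image $F_t$ of $F$ lies in $\{x_1>7/4,\ x_n<0\}$ and contains $Z\cap\{13/4<x_1<15/4,\ x_n<0\}$.

Apply \eqref{ray} at the point $x=(g_-(se,t),se)$, $|s|<1/4$. The line $x+\rho(1,w)$ can meet $D_t$ only for $|\rho|<6$, and hence only where $|\bar x|<1/2$. It meets $E_t$ for $0<\rho<\rho_+$, where
$$
g_-(se,t)+\rho_+=g_+(se+\rho_+w,t).
$$
By the implicit function theorem, $\rho_+$ is bounded in $C^{1+\gamma}$ as a function of $s$, uniformly in $w$ and $t$. Therefore
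$$
\partial_tg_-(se,t)=u(x,t)=-I(s,t)-J(s,t),
$$
where $I=\int\psi\rho_+\,dw$ is bounded in $C^{1+\gamma}$ and $J\ge0$ is the contribution of $F_t$.

The line can meet $F_t$ only where $\rho>0$ and $s+\rho w_d<0$. Thus $J=0$ for $s\ge0$. If $s<0$ and $0<w_d<|s|/6$, then the values of $\rho$ for which it meets $F_t$ contain an interval of length $1/2$. So, for small $s<0$ and some $c_1>0$,
$$
J(s,t)\ge\frac12\int_{0<w_d<|s|/6}\psi(w)\,dw\ge c_1|s|^{1+\beta}.
$$
On the other hand,
$$
\int_0^TJ(s,t)\,dt=-g_-(se,T)-\int_0^TI(s,t)\,dt
$$
is of class $C^{1+\gamma}$ and vanishes for $s\ge0$. Hence it is $O(|s|^{1+\gamma})$, which is a contradiction. This proves Theorem~\ref{B}.

Note that, by Theorem~\ref{A} with the exponent $\beta$, this example has a unique weak solution, and that it is a $C^{1+\beta}$ solution for all times.

\section{Appendix: the symbol, the flow and the regularized equation}

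\begin{lemma}\label{fourier}
Let $k$ be homogeneous of degree $-d$ and of class $C^\gamma$ off the origin. Then $\|\nabla(k\star f)\|_2\le C\|f\|_2$ for $f\in L^1\cap L^\infty$. Moreover, $\dv k$ is even if and only if $c\equiv0$.
\end{lemma}

\begin{proof}
Let $\xi\ne0$, $e=\xi/|\xi|$ and $\varepsilon'=\varepsilon/|\xi|$. In polar coordinates, the Fourier transform of $k(z)\exp(-\varepsilon|z|)$ at $\xi$ is
$$
\int_{S^{n-1}}\frac{k(\theta)}{\varepsilon+i\,\theta\cdot\xi}\,d\sigma(\theta)=\frac1{|\xi|}\int_{-1}^1p(s)\,\frac{\varepsilon'-is}{\varepsilon'^2+s^2}\,ds,
$$
where
$$
p(s)=(1-s^2)^{(n-3)/2}\int_{S^{n-1}\cap\,e^\perp}k\big(se+\sqrt{1-s^2}\,\theta\big)\,d\theta.
$$
The function $p$ is integrable, and it is of class $C^\gamma$ on $[-\frac12,\frac12]$, uniformly in $e$. Subtracting $p(0)$ on that interval in the imaginary part, we see that the transform is bounded by $C/|\xi|$, uniformly in $\varepsilon$. Plancherel's theorem gives the first assertion.

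The real part is the transform of the even part, and it tends to $\pi p(0)/|\xi|$ as $\varepsilon\to0$. By dominated convergence, the Fourier transform of $\dv k_{\rm even}$ is the function $i\pi\,e\cdot p(0)=i\pi\,c(\xi/|\xi|)$. Since $\dv k_{\rm even}$ is the odd part of $\dv k$, the second assertion follows.
\end{proof}

\begin{lemma}\label{flow}
Let $K$ be as in section~\ref{apriori}, and let $\chi_{D_t}$ be a $C^{1+\gamma}$ solution on $[0,T]$ for the kernel $K$. Then $v$ has a flow of homeomorphisms $X_t$ of $\R^n$, one has $X_t(D_0)=D_t$, and \eqref{ode} holds along boundary trajectories.
\end{lemma}

\begin{proof}
By \eqref{weak2}, $\chi_{D_t}$ is Lipschitz in $t$ with values in $L^1$. Hence $v$ is continuous in $(x,t)$ and $\Gamma_t$ depends continuously on $t$ in the $C^1$ sense.

The field $v$ is bounded and log-Lipschitz in $x$. To see this for two points at a small distance $h$, integrate \eqref{Phi} along the segment joining them if one of them is farther than $2h$ from $\Gamma_t$. Otherwise, first move both by $10h$ in the vertical direction of Lemma~\ref{graph}. So trajectories are unique and each $X_t$ is a homeomorphism.

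Locally in space and time, $D_t=\{s<f(a,t)\}$ with $f$ and $\nabla_af$ continuous. By \eqref{weak2}, $\partial_tf=v\cdot(-\nabla_af,1)$ in the sense of distributions, with $v$ evaluated on the graph. The right hand side is continuous, so $f$ is of class $C^1$. Thus $(v,1)$ is tangent to the $C^1$ hypersurface $\bigcup_t\Gamma_t\times\{t\}$. By Peano's theorem on this hypersurface and the uniqueness of trajectories, the hypersurface and its two sides are invariant. Hence $X_t(D_0)=D_t$ and $X_t(\Gamma_0)=\Gamma_t$.

By Lemma~\ref{total} and \eqref{crude}, $X_t$ is Lipschitz on $\Gamma_0$. Let $\alpha(s)$ be a $C^1$ curve in $\Gamma_0$. Set $x(t)=X_t(\alpha(0))$, and write $A$ for $A(x(t))$ at time $t$, which is continuous in $t$. The quotients $\tau_s(t)=(X_t(\alpha(s))-x(t))/s$ are bounded and satisfy $\frac d{dt}\tau_s=A\tau_s+o(1)$ as $s\to0$, where the error is bounded and tends to $0$ for each $t$. So they converge to the solution of $\frac d{dt}\tau=A\tau$ with $\tau(0)=\alpha'(0)$. This linear equation therefore carries the tangent space of $\Gamma_0$ at $x(0)$ onto that of $\Gamma_t$ at $x(t)$.

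Let $\frac d{dt}\xi=-A^t\xi$ with $\xi(0)=\nu(x(0))$. Then $\xi\cdot\tau=0$ for all such $\tau$, and by continuity $\nu(x(t))=\xi/|\xi|$. Since $A\nu=0$, we get $\frac d{dt}\nu=-A^t\nu+(\nu\cdot A^t\nu)\nu=W$.
\end{proof}

\begin{lemma}\label{reg}
For the kernel $K^\varepsilon$ of section~\ref{end} and each patch $D_0$ of class $C^{1+\gamma}$ there is a $C^{1+\gamma}$ solution on $[0,\infty)$, and $q(D_t)$ is continuous in $t$. Moreover, $\|v(\cdot,t)\|_\infty\le C\diam D_t\le Ce^{Ct}\diam D_0$, with $C$ independent of $\varepsilon$, and $\diam D_t\le e^{Ct}\diam D_0$.
\end{lemma}

\begin{proof}
The kernel $K^\varepsilon$ is smooth, with bounded derivatives of all orders. Hence
$$
\frac d{dt}X_t(\alpha)=\int_{D_0}K^\varepsilon\big(X_t(\alpha)-X_t(y)\big)\det\nabla X_t(y)\,dy,\qquad X_0(\alpha)=\alpha,
$$
is an ordinary differential equation in $C^1(\overline{D_0},\R^n)$ whose right hand side is bounded and Lipschitz on bounded sets. Its local solution is the restriction of the flow of the smooth field
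$$
v(x,t)=\int_{D_0}K^\varepsilon(x-X_t(y))\det\nabla X_t(y)\,dy.
$$
So $X_t$ is a smooth diffeomorphism and $v=K^\varepsilon\star\chi_{D_t}$ with $D_t=X_t(D_0)$. The transport formula gives \eqref{weak2}.

By \eqref{K}, $\|v\|_\infty\le C|D_t|^{1/n}\le C\diam D_t$, and the bound on the diameter follows from Gronwall's lemma. Then $\|\nabla v\|_\infty\le\|\nabla K^\varepsilon\|_\infty|D_t|$ is bounded on bounded intervals, and so is the $C^1$ norm of $X_t$. Thus the solution is global. Since $X_t$ depends continuously on $t$ in $C^2$ on compact sets, $q(D_t)$ is finite and continuous.
\end{proof}

\end{document}
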